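\documentclass[10pt]{amsart}

\usepackage{enumerate,amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Continuity of the cone spectral radius of stationary products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponential growth rate of compositions $f_k\circ\cdots\circ f_1$ of continuous order-preserving homogeneous maps on an arbitrary finite dimensional closed cone. For uniformly bounded maps satisfying $f(x)\geq ax$, with $a>0$ fixed, we prove that the growth rate is continuous under weak convergence of stationary laws at every ergodic law, and that it is attained along every generic sequence. No independence, irreducibility or smoothness is assumed, and the continuity of the cone spectral radius of a single map is a special case. Without the lower bound, the growth rate of every finite family depends continuously on the maps if and only if the cone is polyhedral. We also solve a problem of Lemmens and Nussbaum: a cone admits a map with a continuum of eigenvalues if and only if it has uncountably many extreme rays, and then every non-empty compact subset of $[0,\infty)$ is a cone spectrum.
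\end{abstract}

\maketitle

\section{Introduction}
It has been known since the work of Krein and Rutman \cite{KR} that much of Perron--Frobenius theory does not need linearity. Let $C$ be a closed cone in a finite dimensional normed space, and let $\cH$ be the set of continuous maps $f\colon C\to C$ that preserve the ordering induced by $C$ and are homogeneous of degree one. For $f\in\cH$ put $\|f\|_C=\sup\{\|f(x)\|\colon x\in C,\ \|x\|=1\}$. The {\em cone spectral radius},
\[
r_C(f)=\lim_{k\to\infty}\|f^k\|_C^{1/k},
\]
is the largest element of the {\em cone spectrum} $\sigma_C(f)$, the set of eigenvalues of $f$ with an eigenvector in $C$; see \cite[Chapter 5]{LNb}. Lemmens and Nussbaum \cite{LN} left two finite dimensional questions open. Does $r_C(f)$ depend continuously on $f$? Which cones admit a map with a continuum in its cone spectrum? They settled both for polyhedral cones, and showed that continuity can fail in infinite dimensions. Lu and Zhang \cite{LZ} have recently answered the first question affirmatively for all finite dimensional cones.

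When $f$ describes one season of a population, or one stage of a game, the map usually changes from step to step. One is then led to a sequence $\omega=(f_1,f_2,\ldots)$ in $\cH$ and to the products $F_k=F_k(\omega)=f_k\circ\cdots\circ f_1$. If the $f_k$ are uniformly bounded and the law $P$ of $\omega$ is {\em stationary}, that is, invariant under the shift $T$, the role of $\log r_C(f)$ is taken by the {\em Lyapunov exponent}
\begin{equation}\label{eq:1.1}
\lambda(P)=\lim_{k\to\infty}\frac1k\int\log\|F_k\|_C\,dP=\inf_{k\geq 1}\frac1k\int\log\|F_k\|_C\,dP.
\end{equation}
For ergodic $P$, Kingman's theorem \cite{Kin} gives $\frac1k\log\|F_k\|_C\to\lambda(P)$ almost surely. Our subject is the continuity problem in this setting. Suppose that stationary laws $P_j$ converge weakly to $P$. When is it true that
\begin{equation}\label{eq:1.2}
\lim_{j\to\infty}\lambda(P_j)=\lambda(P)\,?
\end{equation}
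A related question concerns the exceptional set in Kingman's theorem. Call $\omega$ {\em generic} for $P$ if the measures $\frac1N\sum_{k<N}\delta_{T^k\omega}$ converge weakly to $P$. When does {\em every} generic sequence satisfy
\begin{equation}\label{eq:1.3}
\lim_{k\to\infty}\|F_k(\omega)\|_C^{1/k}=\lim_{k\to\infty}r_C(F_k(\omega))^{1/k}=e^{\lambda(P)}\,?
\end{equation}

Both questions include the corresponding ones for matrices, since a matrix $A$ acts on the positive semi-definite cone by $X\mapsto AXA^T$. Already there, both properties can fail. Kifer \cite{Kif} showed that \eqref{eq:1.2} can fail for independent factors. Bochi \cite{Bo} showed that, over an aperiodic ergodic base, every continuous $\mathrm{SL}_2(\R)$-cocycle that has a positive exponent and is not uniformly hyperbolic is a point of discontinuity. Property \eqref{eq:1.3} can fail over uniquely ergodic systems \cite{Fur,Wa}. Positive results have been obtained from strict positivity, as in Ruelle \cite{Ru}, or from independence, as in Furstenberg and Kifer \cite{FK} and Avila, Eskin and Viana \cite{AEV}. Fan and Wu \cite{FW} proved that the growth rate of nonnegative matrices exists at generic points under a primitivity assumption. For nonlinear maps there is a random Perron--Frobenius theorem under strict monotonicity \cite{BEP}, and Lins and Peperko \cite{LP} proved that the joint spectral radius is continuous on polyhedral cones.

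Our main result, Theorem \ref{thm:main}, states that \eqref{eq:1.2} and \eqref{eq:1.3} hold on every finite dimensional closed cone, and for every ergodic $P$, if all the factors lie in a set
\[
\cH(a,b)=\{f\in\cH\colon ax\leq f(x)\mbox{ for all }x\in C,\mbox{ and }\|f\|_C\leq b\},
\]
where $0<a\leq b$. For nonnegative matrices the lower bound says that the diagonal is positive, and in a population model it says that generations overlap. It holds for the time-one maps of uniformly Lipschitz, cooperative, homogeneous differential equations on $\R^n_+$. For a single map it costs nothing, as $r_C(f+I)=r_C(f)+1$; so, the theorem of Lu and Zhang is the case of \eqref{eq:1.2} in which all laws are concentrated on constant sequences.

The lower bound cannot be traded for independence and invertibility: in Section 3 we show that the theorem of \cite{AEV} does not survive nonlinear order-preserving perturbations on the three dimensional Lorentz cone. In Section 4 we drop the lower bound and perturb finitely many maps, keeping fixed the process that selects them. We prove that continuity then always holds if and only if $C$ is polyhedral. In Section 5 we answer the second question of Lemmens and Nussbaum \cite[Problem 5.2]{LN}. If $C$ has countably many extreme rays, every cone spectrum is countable. Otherwise every non-empty compact subset of $[0,\infty)$ occurs as a cone spectrum.

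\section{A condition on the factors}
From now on $V$ is a real vector space of dimension $n$ and $C\subseteq V$ is a closed cone. Cones are convex and contain no line, and $x\leq y$ means $y-x\in C$. We say that $y$ {\em dominates} $x$ if $x\leq cy$ for some $c>0$. We may assume that $C$ has non-empty interior $C^\circ$, and we fix $u\in C^\circ$. Growth rates do not depend on the norm, and we choose one that agrees on $C$ with a linear functional. Then $0\leq x\leq y$ implies $\|x\|\leq\|y\|$, and $\Sigma=\{x\in C\colon\|x\|=1\}$ is compact and convex. With the metric $\|f-g\|_C$ the space $\cH$ is complete and separable, and evaluation and composition are continuous.

In this section $\Omega=\cH(a,b)^\N$, $P$ is an ergodic stationary law on $\Omega$, and $\lambda=\lambda(P)$. Dividing all maps by $a$ subtracts $\log a$ from every exponent, so in the proofs we take $a=1$. Orbits are then increasing, and $0\leq\log\|F_k(y)\|\leq k\log b$ for $y\in\Sigma$.

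Call a closed cone $K\subseteq C$ {\em invariant} if $f_1(K)\subseteq K$ for $P$-almost every $\omega$. Replacing $C$ by $K$ in \eqref{eq:1.1} defines an exponent $\lambda_K\leq\lambda$, with $\lambda_{\{0\}}=-\infty$. We say that $K$ is {\em fast} if $\lambda_K=\lambda$, and {\em slow} otherwise. The following sets tell the two kinds apart. For $m\geq1$ the function $\rho_m(y)=\int\log\|F_m(y)\|\,dP$ is continuous on $\Sigma$, and we put
\begin{align*}
U_m&=\{y\in\Sigma\colon \rho_m(y)>m\lambda-\log 2n\},\\
Y_m&=\{y\in\Sigma\colon \rho_m(y)\geq m\lambda-\log 2n\}.
\end{align*}
Thus, $U_m$ is open in $\Sigma$ and $Y_m$ is compact.

\begin{lemma}\label{lem:2.1}
Let $K$ be an invariant cone.
\begin{enumerate}[(i)]
\item If $K$ is fast, then $K$ meets $U_m$ for every $m$. In particular, $Y_m\neq\emptyset$.
\item If $K$ is slow, then $\mathrm{span}\,K$ is disjoint from $Y_m$ for all large $m$.
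\item If $K$ is fast and $v$ is in the relative interior of $K$, then $\frac1k\log\|F_k(v)\|\to\lambda$ almost surely.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we use an Auerbach basis. Let $d=\dim K$ and choose $y_1,\ldots,y_d\in K\cap\Sigma$ to maximize the absolute value of the determinant in $\mathrm{span}\,K$. By Cramer's rule each $y\in K\cap\Sigma$ equals $\sum_i c_iy_i$ with $|c_i|\leq1$. Hence $y\leq nv$, where $v=\frac1d\sum_iy_i\in K\cap\Sigma$. It follows that $\|F_m\|_K\leq n\|F_m(v)\|$, and so $\rho_m(v)\geq m\lambda_K-\log n$. This gives $v\in U_m$. The cone $C$ itself is fast, so $Y_m\neq\emptyset$.

For the other parts we may assume that $K\neq\{0\}$. If $v\in\Sigma$ is in the relative interior of $K$, there is $c>0$ such that $y\leq cv$ for all $y\in\Sigma\cap\mathrm{span}\,K$. For such $y$,
\[
\|F_m(y)\|\leq c\|F_m(v)\|\leq c\|F_m\|_K.
\]
So, $\rho_m(y)\leq m\lambda_K+o(m)$ uniformly in $y$, which proves (ii). Also $\|F_m\|_K\leq c\|F_m(v)\|\leq c\|F_m\|_K$, and (iii) follows from Kingman's theorem.
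\end{proof}

A limit of normalized orbit points sees only the largest part of the orbit, which may sit in a slow cone. To retain more information we will take limits of rescaled order intervals. Let $\cK$ be the set of closed convex subsets of $C$ that contain $0$, with the topology of pointwise convergence of the distance functions $d(\cdot,A)$. This is a compact metrizable space. If $A_i\to A$, then every point of $A$ is the limit of a sequence $x_i\in A_i$, and every cluster point of such a sequence lies in $A$; see \cite[Chapter 4]{RW}. To $A\in\cK$ we attach the closed cones
\[
R(A)=\bigcap_{t>0}tA\mbox{\quad and\quad}K(A)=\mathrm{cl}\bigcup_{t>0}tA.
\]
They are the limits of $tA$ as $t\to0$ and $t\to\infty$, so they are Borel functions of $A$.

\begin{lemma}\label{lem:2.2}
Let $(f_k,A_k,\xi_k)_{k\geq1}$ be an ergodic stationary process with values in $\cH(1,b)\times\cK\times[0,\infty)$. Suppose that $(f_k)_k$ has law $P$ and that, almost surely,
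\begin{equation}\label{eq:2.1}
A_k\cup f_k(A_k)\subseteq e^{\xi_k}A_{k+1}\mbox{\quad for all }k.
\end{equation}
Then there are non-random invariant cones $R$ and $K$ such that $R(A_k)=R$ and $K(A_k)=K$ almost surely. If $R$ is slow and $K$ is fast, then $\E\xi_1\geq\lambda$.
\end{lemma}
\begin{proof}
By \eqref{eq:2.1} the cones $K(A_k)$ increase with $k$. For each $z\in V$ the sequence $d(z,K(A_k))$ is therefore bounded, stationary and non-increasing. So, it is almost surely independent of $k$, and by ergodicity it is non-random. Letting $z$ run through a countable dense set we obtain $K$. By \eqref{eq:2.1}, homogeneity and continuity, $f_1(K)\subseteq K$ almost surely. The same argument applies to $R(A_k)$.

Now let $R$ be slow and $K$ be fast, and suppose that $\E\xi_1<\lambda$. Fix $v$ in the relative interior of $K$. The convex set $\bigcup_t tA_1$ contains the relative interior of its closure, so $v\in cA_1$ for some random $c<\infty$. Put $v_1=v$ and $v_{k+1}=f_k(v_k)$. By \eqref{eq:2.1},
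\[
v_k\in c\,e^{\xi_1+\cdots+\xi_{k-1}}A_k.
\]
As $\frac1k\log\|v_k\|\to\lambda$ by Lemma \ref{lem:2.1}(iii), Birkhoff's theorem shows that for each $t>0$, almost surely,
\begin{equation}\label{eq:2.2}
v_k/\|v_k\|\in tA_k\mbox{\quad for all large }k.
\end{equation}

Choose $p\geq 1$ with $\E\log\|F_p\|_R<p\lambda$, and define
\[
\Phi_k(t)=\sup\{\log\|f_{k+p-1}\circ\cdots\circ f_k(y)\|\colon y\in\Sigma\cap tA_k\},
\]
where $\sup\emptyset=-\infty$. For fixed $t$ this is a stationary sequence, bounded above by $p\log b$. As $t\downarrow0$ the compact sets $\Sigma\cap tA_1$ decrease to $\Sigma\cap R$, so $\Phi_1(t)$ decreases to $\log\|F_p\|_R$. By monotone convergence we can fix $t>0$ with $\E\Phi_1(t)<p\lambda$. From \eqref{eq:2.2} we get
\[
\log\|v_{k+p}\|-\log\|v_k\|\leq\Phi_k(t)\mbox{\quad for all large }k.
\]
The averages over these $k$ of the left side converge to $p\lambda$, and those of the right side converge to $\E\Phi_1(t)$. This is a contradiction.
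\end{proof}

The next theorem treats \eqref{eq:1.2} and \eqref{eq:1.3} at once. Its proof ends by counting dimensions in a chain of cones. A dimension count is also the last step in \cite{LZ}, where the chain comes from eigenvectors of successive perturbations of one map. Here it comes from viewing one order interval at different scales.

\begin{theorem}\label{thm:2.3}
Let $P$ be an ergodic stationary law on $\Omega$. If $Q_j$ are Borel probability measures on $\Omega$ and $N_j\to\infty$ are integers such that
\begin{equation}\label{eq:2.3}
\frac1{N_j}\sum_{k=0}^{N_j-1}T^k_*Q_j\to P\mbox{\quad weakly,}
\end{equation}
then
\[
\lim_{j\to\infty}\frac1{N_j}\int\log\|F_{N_j}\|_C\,dQ_j=\lambda(P).
\]
\end{theorem}
\begin{proof}
The averages in question lie in $[0,\log b]$. Passing to a subsequence we may assume that they converge to some $\lambda'$, and we must show that $\lambda'=\lambda$.

The upper bound is standard. Cut the product into blocks of length $m$, starting in turn at each of the first $m$ positions. As $\|F_N\|_C$ is non-decreasing in $N$, averaging the $m$ resulting estimates gives
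\[
\log\|F_N(\omega)\|_C\leq m\log b+\frac1m\sum_{k=0}^{N-1}\log\|F_m(T^k\omega)\|_C.
\]
By \eqref{eq:2.3}, $\lambda'\leq\frac1m\int\log\|F_m\|_C\,dP$ for every $m$, and hence $\lambda'\leq\lambda$.

For the lower bound define, for $m\geq1$ and $x\in C^\circ$,
\begin{align*}
\ell_m(x)&=\max\{s\in\R\colon e^sy\leq x\mbox{ for some }y\in Y_m\},\\
A^m(x)&=\{y\in C\colon y\leq e^{-\ell_m(x)}x\}.
\end{align*}
The maximum exists because $Y_m$ is compact and non-empty. The function $\ell_m$ is order-preserving, and $\ell_m(x)\leq\log\|x\|$. Both $\ell_m$ and $A^m$ are continuous on $C^\circ$, since $e^{-\epsilon}x\leq x'\leq e^\epsilon x$ for all $x'$ near $x$. Given $\omega\in\Omega$, let $x_1=u$ and $x_{k+1}=f_k(x_k)\geq x_k$, and put
\[
A^m_k=A^m(x_k)\mbox{\quad and\quad}\xi^m_k=\ell_m(x_{k+1})-\ell_m(x_k)\geq0.
\]
For all $k$, $m$ and $m'$ the following hold:
\begin{enumerate}[(a)]
\item $e^{-\xi^m_k}\big(A^m_k\cup f_k(A^m_k)\big)\subseteq A^m_{k+1}$;
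\item $A^m_k$ meets $Y_m$, and is disjoint from $\{ty\colon t>1,\ y\in U_m\}$;
\item one of $A^m_k$ and $A^{m'}_k$ contains the other.
\end{enumerate}
Indeed, if $y\in A^m_k$, then $y\leq f_k(y)\leq e^{-\ell_m(x_k)}x_{k+1}$, which is (a). Property (b) follows from the definition of $\ell_m$, and (c) holds because both sets are multiples of the same order interval.

Regard $z_k=(f_k,(A^m_k,\xi^m_k)_{m\geq1})$ as a point of
\[
Z=\cH(1,b)\times(\cK\times[0,\infty])^\N.
\]
Let $\mu_j$ be the law on $Z^\N$ of $(z_{i+k})_{k\geq1}$, where $\omega$ has law $Q_j$ and $i$ is independent of $\omega$ and uniform on $\{0,\ldots,N_j-1\}$. The projections of the $\mu_j$ to $\Omega$ converge to $P$, and the other factors of $Z^\N$ are compact. By Prokhorov's theorem we may therefore assume that $\mu_j$ converges weakly to some $\mu$. The measure $\mu$ projects to $P$, and it is stationary, as $\mu_j$ and its shift differ by at most $2/N_j$ in total variation.

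With the convention $e^{-\infty}=0$, conditions (a)--(c) define a closed subset of $Z^\N$. For (b) this uses that $Y_m$ is compact and that $\{ty\colon t>1,\ y\in U_m\}$ is open in $C$. So, (a)--(c) hold $\mu$-almost surely. Furthermore,
\[
\sum_{k=1}^N\xi^m_k=\ell_m(x_{N+1})-\ell_m(u)\leq\log\|F_N\|_C+\log\|u\|-\ell_m(u).
\]
As $\xi^m_1$ is a continuous function from $Z^\N$ to $[0,\infty]$, we deduce that
\begin{equation}\label{eq:2.4}
\int\xi^m_1\,d\mu\leq\liminf_{j\to\infty}\int\xi^m_1\,d\mu_j\leq\lambda'\mbox{\quad for all }m.
\end{equation}

Decompose $\mu$ into ergodic components. Since $P$ is ergodic, almost every component $\nu$ projects to $P$. Moreover, for almost every $\nu$, conditions (a)--(c) hold and all $\xi^m_k$ are finite $\nu$-almost surely. Fix such a $\nu$. For each $m$, Lemma \ref{lem:2.2} provides invariant cones $R_m=R(A^m_1)$ and $K_m=K(A^m_1)$. By (b), $R_m$ is disjoint from $U_m$, so $R_m$ is slow by Lemma \ref{lem:2.1}(i).

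We claim that $K_m$ is fast for all large $m$. If some $K_m$ is slow, let $K_*$ have the largest dimension among the slow ones. By (c) the cones $K_m$ are totally ordered by inclusion, so every slow $K_m$ lies in $\mathrm{span}\,K_*$. Now $K_m$ meets $Y_m$ by (b), whereas $\mathrm{span}\,K_*$ meets only finitely many of the $Y_m$ by Lemma \ref{lem:2.1}(ii). This proves the claim.

Lemma \ref{lem:2.2} now gives $\int\xi^m_1\,d\nu\geq\lambda$ for all large $m$. Thus, $\liminf_m\int\xi^m_1\,d\nu\geq\lambda$ for almost every component $\nu$. As $\xi^m_1\geq0$, Fatou's lemma and \eqref{eq:2.4} yield
\[
\lambda\leq\liminf_{m\to\infty}\int\xi^m_1\,d\mu\leq\lambda'.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $C$ be a finite dimensional closed cone, let $0<a\leq b$, and let $P$ be an ergodic stationary law on $\cH(a,b)^\N$.
\begin{enumerate}[(i)]
\item If stationary laws $P_j$ on $\cH(a,b)^\N$ converge weakly to $P$, then $\lambda(P_j)\to\lambda(P)$.
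\item Every $\omega\in\cH(a,b)^\N$ that is generic for $P$ satisfies \eqref{eq:1.3}.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i) apply Theorem \ref{thm:2.3} with $Q_j=P_j$, choosing $N_j\geq j$ so that $\frac1{N_j}\int\log\|F_{N_j}\|_C\,dP_j$ is within $1/j$ of $\lambda(P_j)$. Taking instead $Q_j=\delta_\omega$ and $N_j=j$ gives the limit of the norms in (ii).

Let $P_k$ be the stationary law on the periodic orbit obtained by repeating the block $(f_1,\ldots,f_k)$. Then $\lambda(P_k)=\frac1k\log r_C(F_k(\omega))$. A bounded continuous function of finitely many coordinates has integrals against $P_k$ and $\frac1k\sum_{i<k}\delta_{T^i\omega}$ that differ by $O(1/k)$. Such functions determine weak convergence on $\Omega$, so $P_k\to P$, and (i) gives the limit of the spectral radii.
\end{proof}

In particular, for independent identically distributed factors in $\cH(a,b)$ the exponent is a weakly continuous function of their common distribution, with no condition on the supports. The next consequence should be compared with the linear counterexamples in \cite{Bo,Fur,Wa}.

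\begin{corollary}\label{cor:2.5}
Let $S$ be an ergodic measure preserving transformation of a probability space $M$. For measurable $\phi\colon M\to\cH(a,b)$ let $P_\phi$ be the law of $(\phi(x),\phi(Sx),\ldots)$.
\begin{enumerate}[(i)]
\item If $\phi_j\colon M\to\cH(a,b)$ converge to $\phi$ in measure, then $\lambda(P_{\phi_j})\to\lambda(P_\phi)$.
\item If $M$ is a compact metric space, $S$ is continuous and uniquely ergodic, and $\phi$ is continuous, then $\frac1k\log\|\phi(S^{k-1}x)\circ\cdots\circ\phi(x)\|_C\to\lambda(P_\phi)$ uniformly in $x\in M$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i) the laws $P_{\phi_j}$ converge weakly to the ergodic law $P_\phi$. In (ii) take any $x_j\in M$ and $N_j\to\infty$, and let $Q_j$ be the point mass at $(\phi(x_j),\phi(Sx_j),\ldots)$. Unique ergodicity gives \eqref{eq:2.3}, so Theorem \ref{thm:2.3} applies.
\end{proof}

\section{Examples}
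Two pairs of matrices on $\R^2_+$ show that neither hypothesis of Theorem \ref{thm:main} can be omitted. Apply $\mathrm{diag}(2,1)$ and $\mathrm{diag}(1,2)$ in alternating blocks of length $j$. The exponent is $\frac12\log2$, but as $j\to\infty$ the laws converge to a non-ergodic law with exponent $\log2$. Next, following Kifer \cite{Kif}, at each step independently exchange the two coordinates with probability $\epsilon$, and otherwise apply $\mathrm{diag}(2,1)$. The exponent is $\frac12(1-\epsilon)\log2$ for $0<\epsilon<1$, and it is $\log 2$ for $\epsilon=0$.

In these examples the maps are fixed and the process varies. We now fix the process and vary the maps. For $\mathbf g=(g_1,\ldots,g_q)\in\cH^q$ and $w\in W=\{1,\ldots,q\}^\N$ write $G_k(w)=g_{w_k}\circ\cdots\circ g_{w_1}$. If $\mu$ is a stationary measure on $W$, let $\lambda(\mu,\mathbf g)\in[-\infty,\infty)$ be the exponent \eqref{eq:1.1} of these products. It is upper semicontinuous in $\mathbf g$, being an infimum of continuous functions. We write $\beta$ for the law of fair coin tossing on $\{1,2\}^\N$. By \cite{AEV}, $\lambda(\beta,\cdot)$ is continuous on pairs of invertible linear maps.

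\begin{example}\label{ex:3.1}
Let $C=\{(t,z)\in\R\times\mathbb C\colon|z|\leq t\}$ and $u=(1,0)$. Let $g$ be the linear automorphism of $C$ that doubles $t+\mathrm{Re}\,z$, halves $t-\mathrm{Re}\,z$, and fixes $\mathrm{Im}\,z$. Then $\lambda(\beta,(I,g))=\frac12\log2$. We will construct $h_\epsilon\in\cH$ such that $h_\epsilon\to I$ and $\limsup\lambda(\beta,(h_\epsilon,g))\leq0$ as $\epsilon\to0$.

For $0<\epsilon<\pi$ put $\kappa=1+\epsilon/\pi$. Let $\sigma(\theta)=\kappa\theta+\epsilon$ on $[-\pi,0]$ and $\sigma(\theta)=\min\{\theta+\epsilon,\pi\}$ on $[0,\pi]$. This is a $\kappa$-Lipschitz map of the circle that moves points by at most $\epsilon$. Define
\[
h_\epsilon(t,re^{i\theta})=\big(r+\kappa^2(t-r),\,re^{i\sigma(\theta)}\big).
\]
The map $h_\epsilon$ is homogeneous and Lipschitz, and tends to $I$. To see that it is order-preserving, differentiate along a segment with direction in $C$, so that $t'\geq v$, where $v=|z'|=(r'^2+r^2\theta'^2)^{1/2}$. The first coordinate of $h_\epsilon$ has derivative at least $v+(\kappa^2-1)(v-r')\geq0$, and the square of this number is at least
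\[
v^2+2(\kappa^2-1)v(v-r')\geq v^2+(\kappa^2-1)(v^2-r'^2)=r'^2+\kappa^2r^2\theta'^2.
\]
The right side bounds the squared speed of the second coordinate, as required.

On $C^\circ$ consider $\Delta=t^2-r^2$ and $\eta=(t+r)/(t-r)$. The map $g$ preserves $\Delta$ and multiplies $\eta$ by at most $4$. The map $h_\epsilon$ multiplies $\Delta$ by at most $\kappa^4$ and does not increase $\eta$. The random orbit of $u$ stays in $\{\mathrm{Im}\,z\geq0\}$, so any run of $N=\lceil\pi/\epsilon\rceil$ consecutive factors $h_\epsilon$ brings it to the set where $z$ is real and $z\leq0$. As long as $\eta\geq4$, both maps keep it in this set and neither increases $\eta$.

Let $\tau_i$ be the number of steps from time $i$ until the next such run is completed. Starting from the last time $i\leq k$ at which $\eta<4$, we find that the value of $\eta$ at time $k$ satisfies
\[
\log\eta\leq(1+\max_{i\leq k}\tau_i)\log4.
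\]
The $\tau_i$ are identically distributed and integrable, so the right side is $o(k)$ almost surely. As $t^2\leq\eta\Delta$, we conclude that $\lambda(\beta,(h_\epsilon,g))\leq2\log\kappa$, which tends to $0$.
\end{example}

\section{Condition $\mathsf G$ and polyhedral cones}
A cone $C$ satisfies {\em condition $\mathsf G$} if, for each $x\in C$ and $0<c<1$, all points $x'\in C$ sufficiently near $x$ satisfy $cx\leq x'$. Polyhedral cones have this property \cite{BNS}. They also have finitely many {\em parts}, these being the classes of points that dominate each other. Lemmens and Nussbaum \cite[Theorem 4.1]{LN} obtain continuity by applying condition $\mathsf G$ at an eigenvector. We follow the same plan, and replace the eigenvector by an invariant measure of the kind used by Furstenberg and Kifer \cite{FK}.

\begin{theorem}\label{thm:4.1}
If $C$ is polyhedral and $\mu$ is a stationary measure on $W$, then $\lambda(\mu,\cdot)\colon\cH^q\to[-\infty,\infty)$ is continuous.
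\end{theorem}
\begin{proof}
We need only prove lower semicontinuity at a point $\mathbf g$ with $\lambda=\lambda(\mu,\mathbf g)>-\infty$. Then $G_k(w)(u)\neq0$ for all $k$ and almost all $w$. On $W\times\Sigma$ the function $\phi(w,y)=\log\|g_{w_1}(y)\|$ is upper semicontinuous and bounded above, and the map
\[
S(w,y)=\big(Tw,\ g_{w_1}(y)/\|g_{w_1}(y)\|\big)
\]
is continuous on the open set $\{\phi>-\infty\}$. Let $\nu$ be a weak limit point of
\[
\nu_N=\frac1N\sum_{k=0}^{N-1}S^k_*(\mu\times\delta_{u/\|u\|}).
\]
As $u$ dominates every point of $C$, we have $\int\phi\,d\nu_N\to\lambda$, and hence $\int\phi\,d\nu\geq\lambda$. In particular, $S$ is continuous $\nu$-almost everywhere. It follows that $\nu$ is $S$-invariant. Its projection to $W$ is $\mu$.

Select one point of $\Sigma$ in each non-zero part, and let $\pi(y)$ be the point selected in the part of $y$. Choose a finite measurable function $D$ on $\Sigma$ with $e^{-D(y)}y\leq\pi(y)\leq e^{D(y)}y$. Write $S^k(w,y)=(T^kw,y_k)$ and define
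\[
\gamma_k(w,y)=\log\max\{t\geq0\colon t\,\pi(y_k)\leq G_k(w)(\pi(y))\}.
\]
Comparing $\pi(y)$ with $y$, and $\pi(y_k)$ with $y_k$, gives
\begin{equation}\label{eq:4.1}
\gamma_k\geq\sum_{i<k}\phi\circ S^i-D(y)-D(y_k)
\end{equation}
almost everywhere. In particular, $\gamma_k$ is finite, and it takes only finitely many values. Since $\gamma_k\geq\sum_{i<k}\gamma_1\circ S^i$, the functions $\gamma_k/k$ are uniformly bounded below. By invariance, $D(y_k)/k\to0$ in measure. So, \eqref{eq:4.1}, Birkhoff's theorem and Fatou's lemma imply that
\begin{equation}\label{eq:4.2}
\liminf_{k\to\infty}\frac1k\int\gamma_k\,d\nu\geq\int\phi\,d\nu\geq\lambda.
\end{equation}

Fix $k$, and let $H_k(w)$ denote the products formed from $\mathbf h\in\cH^q$. There are only finitely many points $G_k(w)(\pi(y))$. By condition $\mathsf G$, if $\mathbf h$ is close enough to $\mathbf g$, then
\[
H_k(w)(\pi(y))\geq\tfrac12G_k(w)(\pi(y))\geq\tfrac12e^{\gamma_k(w,y)}\pi(y_k)
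\]
almost everywhere. Iterating gives $\log\|H_{jk}(w)\|_C\geq\sum_{i<j}(\gamma_k\circ S^{ik}-\log2)$ for all $j$. Hence $\lambda(\mu,\mathbf h)\geq\frac1k(\int\gamma_k\,d\nu-\log2)$, and \eqref{eq:4.2} completes the proof.
\end{proof}

For the converse, and again in Section 5, we need a homogeneous form of Nachbin's monotone Urysohn lemma \cite{Na}. Call a non-empty closed set $D\subseteq C$ {\em hereditary} if it contains every $x\in C$ that is dominated by one of its points. Faces of $C$ are hereditary. So is the union of the rays through a compact set of extreme points of $\Sigma$, since an extreme point dominates only its own multiples.

\begin{lemma}\label{lem:4.2}
If $D$ is hereditary, there is a continuous order-preserving homogeneous function $\psi\colon C\to[0,\infty)$ whose zero set is $D$.
\end{lemma}
\begin{proof}
For $L\geq1$ let
\[
\chi_L(x)=\min\{\|z\|+L\|y\|\colon z\in D,\ y\in C,\ x\leq z+y\}.
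\]
This function is order-preserving and homogeneous, and $\chi_L(x)\geq\|x\|$, with equality on $D$. It is Lipschitz, because $x'\leq x+c\|x-x'\|u$ for a constant $c$. As $L\to\infty$, it tends to $\infty$ uniformly on compact subsets of $C\setminus D$. For otherwise we would have $x_i\leq z_i+y_i$ with $x_i\to x\notin D$, $z_i\to z\in D$ and $y_i\to0$, so that $x\leq z$.

Choose $L_j$ such that $\chi_{L_j}\geq j^2$ on $\{x\in\Sigma\colon d(x,D)\geq1/j\}$, and put $\psi=\inf_j\chi_{L_j}/j$. Near a point of $\Sigma\setminus D$ this is a minimum of finitely many of the functions, so it is positive and continuous there. It vanishes on $D$, and as it is non-negative and upper semicontinuous, it is continuous at the points of $D$ too.
\end{proof}

We call $\alpha(x)=\max\{\|x\|-L\psi(x),0\}$ a {\em cut-off} for $D$. It equals $\|x\|$ on $D$, and $\|x\|-\alpha(x)$ is non-negative and order-preserving. Its support in $\Sigma$ is a neighbourhood of $D\cap\Sigma$, which can be made as small as we like by taking $L$ large. We will also use the following remark. A continuous map on $C$ that agrees, near each non-zero point, with some order-preserving map is itself order-preserving. To see this, subdivide the segment between two comparable points.

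\begin{lemma}\label{lem:4.3}
If $C$ is not polyhedral, there exist $h\in\cH$ and a sequence $p_j\to p$ in $\Sigma$ such that $h(p)=p$ and $h^j(p_j)=0$ for all $j\geq1$.
\end{lemma}
\begin{proof}
The set $\Sigma$ has infinitely many extreme points, so there are distinct extreme points $p_j$ converging to some $p\in\Sigma$. Let $D_\infty$ be the face of $C$ that has $p$ in its relative interior. If $p_j\in D_\infty$ and $j$ is large, then $p_j$ dominates $p$, and so $p_j=p$. After discarding finitely many terms we thus have $p_j\notin D_\infty$ for all $j$. The sets $D_j=D_\infty\cup\bigcup_{i\geq j}\R_+p_i$ are hereditary, and $p_j\notin D_{j+1}$. Put $p_0=0$ and choose $\epsilon_j\downarrow0$ such that $w_j=p+\epsilon_ju$ satisfies $w_j\geq p_{j-1}$ for $j\geq1$.

Let $\Gamma_1=\Sigma$. Given a closed neighbourhood $\Gamma_j$ of $D_j\cap\Sigma$, choose a cut-off $\alpha_j$ for $D_{j+1}$ and a cut-off $\delta_j$ for $\R_+p_j$ whose supports are disjoint and lie in $\Gamma_j$. Let $\Gamma_{j+1}$ be the support of $\alpha_j$. Define
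\[
h_N(x)=\|x\|w_1-\sum_{i<N}\alpha_i(x)(w_i-w_{i+1})-\sum_{i\leq N}\delta_i(x)(w_i-p_{i-1}).
\]
Given a point of $\Sigma$, let $j\leq N$ be maximal such that it lies in $\Gamma_j$. Near this point $\alpha_i=0$ for $j\leq i<N$, and $\delta_i=0$ for all $i\leq N$ other than $j$. So, there
\[
h_N(x)=\sum_{i<j}(\|x\|-\alpha_i(x))(w_i-w_{i+1})+(\|x\|-\delta_j(x))(w_j-p_{j-1})+\|x\|p_{j-1}.
\]
The right side is order-preserving with values in $C$, and hence $h_N\in\cH$. The same formula gives $h_N(p)=w_N$, and $h_N(p_j)=p_{j-1}$ for $j\leq N$. Finally, $\sum_i\|w_i-w_{i+1}\|<\infty$, the $\delta_i$ have disjoint supports, and $w_i-p_{i-1}\to0$. So, $h_N$ converges to some $h\in\cH$, and $h$ has the required properties.
\end{proof}

The map $h$ takes the place of the rotation in the familiar discontinuous product of a rotation and a rank one matrix; see \cite{AEV}.

\begin{theorem}\label{thm:4.4}
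For a finite dimensional closed cone $C$ the following are equivalent:
\begin{enumerate}[(i)]
\item $C$ is polyhedral;
\item $\lambda(\mu,\cdot)$ is continuous on $\cH^q$ for every $q$ and every stationary $\mu$;
\item $\lambda(\beta,\cdot)$ is continuous on $\cH^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:4.1} it remains to show that (iii) fails if $C$ is not polyhedral. Take $h$, $p_j$ and $p$ from Lemma \ref{lem:4.3}, and let $g(x)=\|x\|p$ and $g_j(x)=\|x\|p_j$. Then $g_j\to g$. As $h$ and $g$ both fix $p$, we have $\lambda(\beta,(h,g))\geq0$. On the other hand $h^j\circ g_j=0$, so $\lambda(\beta,(h,g_j))=-\infty$ for all $j$.
\end{proof}

The results so far carry over to other growth rates. For $s>0$ the {\em pressure} and the {\em joint spectral radius} of $\mathbf g\in\cH^q$ are
\[
\Pi_s(\mathbf g)=\lim_{k\to\infty}\frac1k\log\sum_{w_1,\ldots,w_k}\|G_k(w)\|_C^s\mbox{\quad and\quad}\hat r(\mathbf g)=\lim_{k\to\infty}\max_w\|G_k(w)\|_C^{1/k}.
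\]
Continuity of the pressure of matrices is due to Feng and Shmerkin \cite{FS}, and continuity of $\hat r$ on polyhedral cones is due to Lins and Peperko \cite{LP}.

\begin{corollary}\label{cor:4.5}
On every finite dimensional closed cone, $\Pi_s$ and $\hat r$ are continuous on $\cH(a,b)^q$. If the cone is polyhedral, they are continuous on $\cH^q$.
\end{corollary}
\begin{proof}
By subadditivity $\Pi_s$ is an infimum of continuous functions. By the subadditive variational principle \cite{CFH}, it is also the supremum of $\mathrm{ent}(\mu)+s\lambda(\mu,\cdot)$ over the ergodic measures $\mu$ on $W$, where $\mathrm{ent}$ denotes entropy. These functions are continuous by Corollary \ref{cor:2.5}(i) or Theorem \ref{thm:4.1}, so $\Pi_s$ is continuous. For $\hat r$, let $s\to\infty$ in $\log\hat r\leq\Pi_s/s\leq\log\hat r+(\log q)/s$.
\end{proof}

\section{The possible cone spectra}
Lemmens and Nussbaum showed that cone spectra are finite on polyhedral cones, that they can be infinite on every other cone, and that $[0,1]$ occurs on the positive semi-definite cone \cite[Section 5]{LN}. We will use their Lemma 4.3. It says that if $f\in\cH$, $y$ dominates $x\neq0$, $sx\leq f(x)$ and $f(y)\leq ty$, then $s\leq t$. In particular, eigenvectors in the same part have the same eigenvalue.

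Our maps will be averages of nonlinear analogues of projections.

\begin{lemma}\label{lem:5.1}
Let $E$ be a compact set of extreme points of $\Sigma$, and let $U$ be open and closed in $E$. There exists $h_U\in\cH$ such that $h_U(z)=z$ for $z\in U$, $h_U(z)=0$ for $z\in E\setminus U$, $h_U(u)\leq u$, and $h_U(x)\in C^\circ$ for all $x\in\Sigma\setminus E$.
\end{lemma}
\begin{proof}
Let $M(x)=\min\{t\geq0\colon x\leq tu\}$. This function is continuous, order-preserving, homogeneous, and positive on $\Sigma$. By Lemma \ref{lem:4.2} there are functions $\psi$ and $\psi'$ whose zero sets in $\Sigma$ are $U$ and $E\setminus U$, respectively. Choose $L$ so large that the compact set $\Gamma=\{x\in\Sigma\colon L\psi(x)\leq M(x)\}$ is disjoint from $E\setminus U$. Then choose $L'$ so that $L'\psi'>M$ on $\Gamma$. Put
\[
B=\min\{M,L\psi\}\mbox{\quad and\quad}B'=\min\{B,L'\psi'\},
\]
and define $h_U(0)=0$ and
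\[
h_U(x)=\Big(1-\frac{B(x)}{M(x)}\Big)x+B'(x)u\mbox{\quad for }x\in C\setminus\{0\}.
\]
This map is homogeneous and $0\leq h_U(x)\leq M(x)u$, so it is continuous and $h_U(u)\leq u$. On $U$ we have $B=B'=0$, on $E\setminus U$ we have $B=M$ and $B'=0$, and on $\Sigma\setminus E$ we have $B'>0$. This gives the stated values.

It remains to show that $h_U$ is order-preserving. The sets $\{L\psi>M\}$ and $\{L'\psi'>M\}$ are open in $C$ and cover $C\setminus\{0\}$. On the first, $h_U$ agrees with the order-preserving map $x\mapsto B'(x)u$. On the second, it agrees with
\[
g(x)=\Big(1-\frac{B(x)}{M(x)}\Big)x+B(x)u.
\]
If $x\leq y$ are non-zero points of $C$, then
\begin{multline*}
g(y)-g(x)=\Big(1-\frac{B(y)}{M(y)}\Big)(y-x)+\big(B(y)-B(x)\big)\Big(u-\frac{x}{M(y)}\Big)\\
+B(x)\Big(\frac1{M(x)}-\frac1{M(y)}\Big)x,
\end{multline*}
and each of the three terms lies in $C$. So, $g$ is order-preserving, and hence so is $h_U$.
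\end{proof}

Every cone spectrum is non-empty and compact. The final theorem shows that on most cones there is no other restriction.

\begin{theorem}\label{thm:5.2}
Let $C$ be a finite dimensional closed cone. If $C$ has at most countably many extreme rays, then $\sigma_C(f)$ is at most countable for every $f\in\cH$. Otherwise, for every non-empty compact set $S\subseteq[0,\infty)$ there exists $f\in\cH$ with $\sigma_C(f)=S$.
\end{theorem}
\begin{proof}
Each non-zero $x\in C$ is a positive combination of finitely many extreme points of $\Sigma$, and lies in the same part as their sum. So, in the first case there are at most countably many parts, and each contributes at most one eigenvalue.

In the second case the extreme points of $\Sigma$ form an uncountable $G_\delta$ set, which therefore contains a Cantor set $E$ \cite[Corollary 6.5]{Kec}. The zero map deals with $S=\{0\}$, so after scaling we may assume that $\max S=1$. There is a continuous surjection $\theta\colon E\to S$ \cite[Theorem 4.18]{Kec}. Choose an open and closed set $U_1\subseteq E$ with
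\[
\{\theta\geq2/3\}\subseteq U_1\subseteq\{\theta>1/3\}.
\]
Then $\theta-\frac13\mathbf 1_{U_1}$ is continuous with values in $[0,2/3]$. Repeating this step, as in the proof of Tietze's theorem, we obtain open and closed sets $U_j\subseteq E$ with
\[
\theta=\sum_{j=1}^\infty c_j\mathbf 1_{U_j},\mbox{\quad where }c_j=\tfrac13(\tfrac23)^{j-1}\mbox{ and }\sum_{j=1}^\infty c_j=1.
\]
Let $f=\sum_jc_jh_{U_j}$. The series converges uniformly on $\Sigma$, as $h_{U_j}(u)\leq u$ for all $j$. Thus, $f\in\cH$, $f(u)\leq u$, and $f(z)=\theta(z)z$ for $z\in E$. The eigenvectors in $E$ therefore give exactly the eigenvalues in $S$.

Suppose that $f(x)=tx$ with $x\in\Sigma\setminus E$. As $f(x)\in C^\circ$, we have $x\in C^\circ$. So, $x$ dominates a point $z\in E$ with $f(z)=z$, and hence $t\geq1$. Since $u$ dominates $x$ and $f(u)\leq u$, we also have $t\leq1$. Thus, $t=1\in S$, and $\sigma_C(f)=S$.
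\end{proof}

Adding the identity to these maps shows that, on any cone with uncountably many extreme rays, the maps covered by Theorem \ref{thm:main} include ones whose cone spectrum is an interval. So, even for constant sequences, that theorem is not a consequence of the spectral gap criterion of \cite{LN}.

\end{document}
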